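\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Id}{\mathbb{I}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Two-sided bounds on bipartite entanglement in noisy graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph states shared over a quantum network are useful only to the extent that their entanglement survives noise. Without noise, the entanglement across a bipartition is the rank of the biadjacency matrix. We show that under preparation or dephasing noise its place is taken by the \emph{rigidity} of this matrix, the smallest rank that can be reached by changing a bounded number of entries in each row and column. For every graph and every non-maximal noise strength, we bound the distillable entanglement from below and the entanglement cost from above in terms of rigidity. The constants do not depend on the graph, and the number of entries that may be changed is optimal in both bounds. For dephasing probabilities up to $35\%$ the bounds agree up to a constant factor. As an application, we identify all families of graph states whose entanglement tolerates arbitrarily strong noise. We also give a lower bound that is computable in polynomial time, and find to leading order the largest distillable entanglement of any noisy graph state of a given size.
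\end{abstract}

\section{Introduction}

Many proposed uses of quantum networks begin with distant parties sharing a graph state~\cite{wehner,hein}. When the qubits are split between two parties, Alice and Bob, an ideal graph state is worth a number of Bell pairs equal to the binary rank of its biadjacency matrix~\cite{hein,fattal}. Real qubits are noisy, and one would like to know which property of the graph measures the entanglement that remains.

Earlier work has addressed the lifetime of graph-state entanglement~\cite{hdb}, its reduction to the qubits next to the cut~\cite{cavalcanti}, and the noise thresholds of stars and trees~\cite{kayghz,kaytree}. Separability thresholds are now known for general thermal states of bounded degree~\cite{blmt,pzc}, including the sharp constant~\cite{kiani}. Closest to our work, Sajjad et al.~\cite{sajjad} gave an exponential-time algorithm for the coherent information of a dephased graph state, which is a lower bound on its distillable entanglement. They observed numerically that large stars, and certain related graphs, keep a positive coherent information at any non-maximal noise, and asked how robust graphs can be recognized in general. Goodenough et al.~\cite{goodenough} expressed the coherent information through syndrome entropies of codes, and gave numerical evidence that good codes lead to robust states. The coherent information can, however, be negative for a state from which a linear number of Bell pairs can be distilled.

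In this work we bound the entanglement of every dephased graph state from both sides by one kind of quantity. Let $R_\Delta(G)$ be the least rank obtainable from the biadjacency matrix $G$ by changing at most $\Delta$ entries in each row and column. We prove that the distillable entanglement $E_D$ and the entanglement cost $E_C$ obey
\[
\kappa\,R_{\Delta_+}(G)\;\le\;E_D\;\le\;E_C\;\le\;R_{\Delta_-}(G),
\]
where $\kappa>0$ and the integers $\Delta_\pm$ depend only on the noise. Neither integer can be improved, and they coincide for dephasing probabilities up to $35\%$. It follows that a family of graph states tolerates every non-maximal noise strength exactly when its biadjacency matrices are rigid, in a sense made precise below. This answers the question of Ref.~\cite{sajjad} for its noise model.

Our method is a form of Gaussian elimination in which every row receives several pivots. The rows it selects label qubits whose values the other party can decode despite the noise. When it can select no more, it splits the matrix into a low-rank part and a sparse part, and we then account for the entanglement of each. We also compare different graphs. With $m$ qubits per party and noise entropy $h$ per qubit, the best graph state has distillable entanglement $(1-h)m-O(\sqrt m)$, whereas no graph state has coherent information above $(1-h)^2m$. Finally, we disprove the conjecture of Ref.~\cite{sajjad} that the party with more qubits has the larger coherent information.

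Sec.~\ref{sec:model} sets up the model and states the main result. Sec.~\ref{sec:elim} describes the elimination procedure, which we use in Sec.~\ref{sec:bounds} to derive the bounds. Graphs are compared in Sec.~\ref{sec:compare}, and Sec.~\ref{sec:conclusion} lists what remains open.

\section{Background and model}\label{sec:model}

\subsection{Graph states and the noise model}

Alice holds $n_A$ qubits and Bob holds $n_B$, with $n=n_A+n_B$. As in Ref.~\cite{sajjad}, each qubit is prepared in $\ket{+}$ with probability $P$ and in $\ket{-}$ otherwise, and a $\CZ$ gate is then applied along every edge. This covers depolarizing noise before the gates and dephasing noise at any time. Applying $Z$ to all qubits exchanges $P$ and $1-P$, so we take $1/2<P<1$ and write
\begin{equation}
\lambda=2P-1,\qquad h=H_2(P),\qquad c=1-h,
\end{equation}
where $H_2$ is the binary entropy. Maximal noise is the limit $\lambda\to0$.

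Edges within one party are local unitaries and can be dropped. The state is then fixed by the $n_A\times n_B$ biadjacency matrix $G$, which we identify with the bipartite graph of edges across the cut. Degrees and distances refer to this graph, and all matrix arithmetic is modulo 2. We have
\begin{equation}\label{eq:state}
\rho_G=U_G\,\omega^{\otimes n}\,U_G^\dagger=\frac1{2^n}\prod_v(\Id+\lambda S_v),
\end{equation}
where $\omega=(\Id+\lambda X)/2$, the unitary $U_G$ multiplies $\ket{x}_A\ket{y}_B$ by $(-1)^{xGy^T}$, and $S_v=X_v\prod_{w\sim v}Z_w$ is the stabilizer generator of vertex $v$.

\subsection{Entanglement measures and the coherent information}

We write $E_D(G)$ for the largest asymptotic rate at which Bell pairs can be obtained from copies of $\rho_G$ by local operations and two-way classical communication (LOCC). The entanglement cost $E_C(G)$ is the least rate of Bell pairs needed to prepare such copies. We use the standard facts that $E_D\le E_C$, that $E_D$ is superadditive on tensor products, and that $E_D$ is at most the relative entropy to any separable state~\cite{horodecki}.

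The coherent informations are $\sI_A=H(\rho_A)-H(\rho_{AB})$ and $\sI_B=H(\rho_B)-H(\rho_{AB})$. By the hashing inequality, each is a distillation rate achievable with one-way communication~\cite{devetak}.

For the state \eqref{eq:state} these entropies are classical~\cite{sajjad,goodenough}. The total entropy is $nh$. Tracing out Alice applies $Z^{xG}$ to Bob's input qubits, with $x\in\{0,1\}^{n_A}$ uniformly random. Hence $\rho_B$ is diagonal in the $\ket\pm$ basis, and its eigenvalues form the distribution of
\begin{equation}
Y=xG+e,
\end{equation}
where the bits of $e$ are independent and equal $1$ with probability $1-P$. Since $H(Y)=n_A-H(x|Y)+n_Bh$, we obtain
\begin{equation}\label{eq:IB}
\sI_B=c\,n_A-H(x|Y).
\end{equation}

\subsection{Deleting qubits and making low-rank changes}\label{sec:ops}

Two operations let us pass from one graph to another. First, a qubit can be deleted by measuring it in the $Z$ basis and applying $Z$ to its neighbors if the outcome is $1$. This commutes with the noise, so $E_D(G)$ is at least the distillable entanglement of any induced subgraph~\cite{kaytree}.

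Second, suppose that $\rank(G+F)=\ell$. Then $U_{G+F}$ is a product of $\ell$ controlled-phase gates, each between a parity of Alice's qubits and a parity of Bob's. Up to local CNOT circuits each of these is one $\CZ$ gate, which can be implemented by LOCC with one Bell pair~\cite{eisert}. Thus $\ell$ Bell pairs turn $\rho_G$ into $\rho_F$, or $\rho_F$ into $\rho_G$.

By recycling these Bell pairs we get
\begin{equation}\label{eq:recycle}
E_D(F)\le E_D(G)+\rank(G+F)\qquad\text{whenever }E_D(G)>0 .
\end{equation}
To prove this, we may assume $E_D(F)>\ell\ge1$. Fix rates $0<\eta<E_D(G)$ and $\ell<E<E_D(F)$. First distill $\ell N$ Bell pairs from $\lceil\ell N/\eta\rceil$ copies of $\rho_G$. Then repeat the following $M$ times: spend $\ell N$ pairs to convert $N$ fresh copies of $\rho_G$ into $\rho_F$, and distill $\lfloor EN\rfloor$ pairs from them. The total error is at most the sum of the $M+1$ distillation errors, which vanishes as $N\to\infty$ for fixed $M$. The net rate is at least $M(E-\ell)/(M+\ell/\eta)$, and letting $M\to\infty$ gives \eqref{eq:recycle}.

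\subsection{Rigidity of the biadjacency matrix}

Call a matrix \emph{$\Delta$-sparse} if each row and each column has at most $\Delta$ ones, that is, if its graph has maximum degree at most $\Delta$. Define
\begin{equation}
R_\Delta(G)=\min\{\rank(G+F):F\text{ is $\Delta$-sparse}\}.
\end{equation}
This is Valiant's matrix rigidity~\cite{valiant}, in the version that limits the changes per row and column~\cite{dvirliu}, written as a rank at given sparsity. It is non-increasing in $\Delta$, and $R_0(G)=\rank G$.

The noise singles out two values of $\Delta$. Put $\lambda_0=1$ and, for $\Delta\ge1$,
\begin{equation}\label{eq:lambdaDelta}
\lambda_\Delta=\max_{\sqrt2-1\le\alpha\le1}\alpha^{\Delta-1}\,\frac{1-\alpha}{1+\alpha},
\end{equation}
so that $\lambda_1=\sqrt2-1$, $\lambda_2=3-2\sqrt2$, and $\lambda_\Delta\sim1/(2\mathrm e\Delta)$ for large $\Delta$. We set
\begin{equation}\label{eq:Deltas}
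\Delta_-=\max\{\Delta:\lambda\le\lambda_\Delta\},\qquad
\Delta_+=\max\Big\{\Delta:\lambda\le\Big(\frac{1-\lambda}{1+\lambda}\Big)^{\Delta}\Big\}.
\end{equation}
Our main result is that for every $\lambda\in(0,1)$ there is a constant $\kappa(\lambda)>0$, given in \eqref{eq:kappa}, such that every matrix $G$ of any size satisfies
\begin{equation}\label{eq:main}
\boxed{\;\kappa(\lambda)\,R_{\Delta_+}(G)\le E_D(G)\le E_C(G)\le R_{\Delta_-}(G).\;}
\end{equation}

\section{Splitting the biadjacency matrix}\label{sec:elim}

Fix an integer $D\ge1$. We call a set $I$ of rows \emph{$D$-redundant} if there are disjoint sets of columns $T_1,\dots,T_D$ such that each submatrix $G[I,T_j]$ is square and invertible. Redundant sets of columns are defined in the same way, and the empty set counts as redundant. In this section we construct, in polynomial time, a $D$-redundant set of $k$ rows or $k$ columns together with a matrix $F$ such that
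\begin{equation}\label{eq:split}
F\text{ is $3D$-sparse},\qquad \rank(G+F)\le 11Dk .
\end{equation}
It is a classical observation that many submatrices of high rank make a matrix rigid~\cite{friedman,sss}. Eq.~\eqref{eq:split} is a converse.

\subsection{Gaussian elimination with $D$ pivots per row}

Start with $I$ and all $T_j$ empty, and write $T=T_1\cup\dots\cup T_D$. For a row $g_i$ of $G$ and for each $j$, exactly one linear combination of the rows in $I$ agrees with $g_i$ on $T_j$. Adding it to $g_i$ gives a reduced row $g_i^{(j)}$ that vanishes on $T_j$.

Suppose that for some $i\notin I$, each of the $D$ reduced rows has at least $D$ ones outside $T$. We can then pick distinct columns $t_1,\dots,t_D\notin T$ such that $g_i^{(j)}$ has a one in column $t_j$. Add $i$ to $I$ and $t_j$ to $T_j$. The $j$th enlarged submatrix is invertible, since row operations turn its last row into $(0,\dots,0,1)$. Repeat until no row qualifies, and let $k_A$ be the final size of $I$.

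At this point every row $i$ has some reduced row with fewer than $D$ ones outside $T$. (For $i\in I$ the reduced rows are zero.) Collect one such reduced row for each $i$ into a matrix, and set the columns in $T$ to zero. Calling the result $F_A$, we have
\begin{equation}\label{eq:rows}
G=L_A+F_A\quad\text{outside the $Dk_A$ columns in $T$},
\end{equation}
where $\rank L_A\le k_A$ and each row of $F_A$ has fewer than $D$ ones.

The same procedure applied to the transpose yields a $D$-redundant set of $k_B$ columns and a set $T'$ of rows with
\begin{equation}\label{eq:cols}
G=L_B+F_B\quad\text{outside the $Dk_B$ rows in $T'$},
\end{equation}
where $\rank L_B\le k_B$ and each column of $F_B$ has fewer than $D$ ones. We take $k=\max(k_A,k_B)$.

\subsection{Making rows and columns sparse together}

Restrict all matrices to the block obtained by removing the columns $T$ and the rows $T'$. On this block, \eqref{eq:rows} and \eqref{eq:cols} give
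\begin{equation}\label{eq:diff}
\rank(F_A+F_B)=\rank(L_A+L_B)\le2k .
\end{equation}
Let $Q$ be the set of columns in which $F_A$ has more than $3D$ ones. We will show that $|Q|\le8Dk$.

Call a row \emph{crowded} if $F_B$ has more than $D$ ones in that row within the columns $Q$. As $F_B$ has at most $D|Q|$ ones in these columns, there are at most $|Q|$ crowded rows. Therefore $F_A$ has at most $D|Q|$ ones in crowded rows.

Now consider the uncrowded rows of $F_A+F_B$, restricted to $Q$. Each has at most $2D$ ones, and by \eqref{eq:diff} at most $2k$ of them span the rest. They are thus all supported on a common set of at most $4Dk$ columns. In any other column of $Q$, the matrices $F_A$ and $F_B$ agree on the uncrowded rows. In such a column $F_A$ has fewer than $D$ ones in uncrowded rows, and hence more than $2D$ ones in crowded rows. There can be at most $D|Q|/(2D)$ columns of this kind. Altogether $|Q|\le4Dk+|Q|/2$, which is the claim.

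Let $F$ equal $F_A$ on the block with the columns $Q$ removed, and let it be zero elsewhere. Then $F$ is $3D$-sparse. The matrix $G+F$ differs from $L_A$ only in the columns $T\cup Q$ and the rows $T'$, so
\begin{equation}
\rank(G+F)\le k+Dk+8Dk+Dk\le11Dk .
\end{equation}
This proves \eqref{eq:split}.

\subsection{An example}\label{sec:example}

Let $G$ be the $m\times m$ triangular matrix with $G_{ij}=1$ for $i\le j$, and let $k=\lfloor m/D\rfloor$. Take
\begin{equation}
I=\{1,D+1,\dots,(k-1)D+1\},\qquad T_j=\{j,D+j,\dots,(k-1)D+j\}.
\end{equation}
Each $G[I,T_j]$ is again triangular with ones on the diagonal. Thus every $D$th row belongs to a $D$-redundant set of size $\lfloor m/D\rfloor$. The $m\times m$ identity matrix has the same rank, but has no non-empty $D$-redundant set for $D\ge2$.

\section{Entanglement of a noisy graph state}\label{sec:bounds}

\subsection{The coherent information of a redundant set}

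Suppose that $G$ has a $D$-redundant set $I$ of $k$ rows; for columns, exchange the parties. Alice deletes her qubits outside $I$. By \eqref{eq:IB}, the remaining state has coherent information $ck-H(x|Y)$, where now $x\in\{0,1\}^k$ and $Y=xG_I+e$, with $G_I$ the matrix of rows in $I$.

We bound $H(x|Y)$ by the usual Bhattacharyya argument. Let $\theta=2\sqrt{P(1-P)}=\sqrt{1-\lambda^2}$, and let $|\cdot|$ denote Hamming weight. The Shannon entropy is at most the R\'enyi entropy of order $1/2$. Applying this for each value of $Y$ and using Jensen's inequality,
\begin{equation}
2^{H(x|Y)}\le\sum_y\Big(\sum_x\sqrt{p(x,y)}\Big)^2
=2^{-k}\sum_{x,x'}\theta^{|(x+x')G_I|}=\sum_z\theta^{|zG_I|}.
\end{equation}
The sets $T_j$ are disjoint and each map $z\mapsto zG[I,T_j]$ is a bijection. H\"older's inequality therefore gives
\begin{equation}
\sum_z\theta^{|zG_I|}\le\sum_z\prod_{j=1}^D\theta^{|zG[I,T_j]|}
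\le\prod_{j=1}^D\Big(\sum_z\theta^{D|zG[I,T_j]|}\Big)^{1/D}=(1+\theta^D)^k .
\end{equation}
Hence the coherent information of the remaining state, and with it $E_D(G)$, is at least
\begin{equation}\label{eq:redundant}
k\,\big[c-\log_2(1+\theta^D)\big].
\end{equation}

From now on we fix
\begin{equation}\label{eq:D}
D=\big\lceil4\lambda^{-2}\ln(2/\lambda)\big\rceil .
\end{equation}
Then $\theta^D\le\exp(-D\lambda^2/2)\le\lambda^2/4$. Pinsker's inequality gives $c\ge\lambda^2/(2\ln2)$, so $\log_2(1+\theta^D)\le c/2$. The case $k=1$ shows that a star with $D$ leaves has coherent information at least $c/2$, which proves the robustness of stars observed in Ref.~\cite{sajjad}. For a general graph, we combine \eqref{eq:redundant} with the output of Sec.~\ref{sec:elim} to find
\begin{equation}\label{eq:poly}
E_D(G)\;\ge\;\frac{ck}2\;\ge\;\frac c{22D}\,\rank(G+F)\;\ge\;\frac c{22D}\,R_{3D}(G).
\end{equation}
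The rate $ck/2$ is computable in polynomial time and needs only one-way communication. The prefactor $c/(22D)$ is of order $\lambda^4/\ln(1/\lambda)$ at strong noise. To reach \eqref{eq:main} we must lower the sparsity from $3D$ to $\Delta_+$, and for this we need the exact threshold of a star.

\subsection{Star graphs}\label{sec:star}

Let Alice hold the center $0$ of a star and Bob its leaves $1,\dots,t$. Its separability threshold was found by Kay~\cite{kayghz}. We give a short derivation that also shows distillability across the cut.

Bob measures the stabilizers $X_1X_i$ for $i=2,\dots,t$. They commute with the state, which is therefore the mixture of the post-measurement states. Each outcome leaves Bob with one logical qubit, with Pauli operators $X_1$ and $Z_1\cdots Z_t$. The resulting two-qubit state is Bell diagonal, and the signs of $S_0$ and $S_1$ are independent.

The outcome determines Bob's error string up to complementation. With $a=(1-\lambda)/(1+\lambda)$, the ratio of the smaller to the larger of the two probabilities is at least $a^t$, with equality when all outcomes are $+1$. The largest Bell weight is thus at most $P/(1+a^t)$, and this value occurs with positive probability.

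A Bell-diagonal state is distillable if its largest weight exceeds $1/2$, and separable otherwise~\cite{bdsw}. Since $P/(1+a^t)>1/2$ is equivalent to $\lambda>a^t$, the star is separable for $t\le\Delta_+$ and distillable for $t>\Delta_+$. We denote by $\epsilon(\lambda)>0$ the distillable entanglement of the star with $\Delta_++1$ leaves.

\subsection{The lower bound}

Take $F$ from \eqref{eq:split}, and put $\ell=\rank(G+F)$ and $b=22D/c$. By \eqref{eq:poly},
\begin{equation}\label{eq:ell}
\ell\le b\,E_D(G).
\end{equation}
Let $q$ be the number of vertices whose degree in $F$ exceeds $\Delta_+$. Setting the corresponding rows and columns of $F$ to zero is a change of rank at most $q$, and it leaves a $\Delta_+$-sparse matrix. Therefore
\begin{equation}\label{eq:lq}
R_{\Delta_+}(G)\le\ell+q .
\end{equation}

It remains to bound $q$. The graph $F$ has maximum degree at most $d=3D$, so the number of vertices within distance three of a given vertex is at most $1+d+d(d-1)+d(d-1)^2\le d^3$. We can thus greedily select at least $q/d^3$ of the $q$ vertices with pairwise distances at least four. Keep each of them along with $\Delta_++1$ of its neighbors, and delete all other qubits. What remains is a disjoint union of stars, so
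\begin{equation}\label{eq:stars}
E_D(F)\ge\frac{\epsilon\,q}{(3D)^3}.
\end{equation}
On the other hand, $E_D(F)\le(1+b)E_D(G)$. If $E_D(G)>0$, this follows from \eqref{eq:recycle} and \eqref{eq:ell}. If $E_D(G)=0$, then \eqref{eq:ell} forces $F=G$. Together with \eqref{eq:stars} this bounds $q$ by a multiple of $E_D(G)$. Substituting into \eqref{eq:lq} gives the lower bound in \eqref{eq:main}, with
\begin{equation}\label{eq:kappa}
\kappa(\lambda)=\Big[\,b+\frac{(3D)^3(1+b)}{\epsilon}\Big]^{-1}.
\end{equation}

\subsection{The upper bound}

In Appendix~\ref{app:sep} we show that
\begin{equation}\label{eq:sep}
\rho_F\text{ is separable across the cut if $F$ is $\Delta$-sparse and }\lambda\le\lambda_\Delta .
\end{equation}
This is the bipartite counterpart of a theorem of Kiani~\cite{kiani}, who obtained the constant $\lambda_\Delta$ for full separability when each Hamiltonian term overlaps at most $\Delta$ others. A stabilizer generator of a graph of degree $\Delta$ can overlap $\Delta^2$ others, so we give a direct proof of \eqref{eq:sep}.

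Now choose a $\Delta_-$-sparse $F$ with $\rank(G+F)=R_{\Delta_-}(G)$. Alice and Bob can prepare $\rho_F$ without any entanglement, and by Sec.~\ref{sec:ops} they can convert it into $\rho_G$ using $R_{\Delta_-}(G)$ Bell pairs. This completes the proof of \eqref{eq:main}.

\subsection{Properties}

We summarize the consequences of \eqref{eq:main} as follows.
\begin{enumerate}
\item \emph{The bounds match for $P\ge0.65$.} For $P>1/\sqrt2$ we have $\Delta_-=\Delta_+=0$, so $E_D$ and $E_C$ are both within a constant factor of $\rank G$. For $0.65\le P\le1/\sqrt2$ we have $\Delta_-=\Delta_+=1$, and both are within a constant factor of $R_1(G)$. The factor depends only on $P$.

\item \emph{Both sparsities are optimal for every $\lambda$.} If $\Delta_+\ge1$, the star with $\Delta_+$ leaves is separable and has $R_{\Delta_+-1}=1$. Hence $\Delta_+$ cannot be lowered, however small $\kappa$ is taken. By Appendix~\ref{app:tree}, some tree of maximum degree at most $\Delta_-+1$ is entangled, and every entangled state has $E_C>0$~\cite{yang}. This tree has $R_{\Delta_-+1}=0$, so $\Delta_-$ cannot be raised. As $\lambda\to0$, the two values differ by a logarithmic factor:
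\[
\Delta_-\sim\frac1{2\mathrm e\lambda},\qquad\Delta_+\sim\frac{\ln(1/\lambda)}{2\lambda}.
\]

\item \emph{The robust families are exactly the rigid ones.} For any sequence of graphs $G_m$ and positive numbers $f_m$, the following are equivalent:
\begin{enumerate}
\item $\liminf_m E_D(G_m)/f_m>0$ for every $\lambda\in(0,1)$;
\item $\liminf_m E_C(G_m)/f_m>0$ for every $\lambda\in(0,1)$;
\item $\liminf_m R_\Delta(G_m)/f_m>0$ for every $\Delta$.
\end{enumerate}
Indeed, (a) implies (b), the lower bound shows that (c) implies (a), and the upper bound shows that (b) implies (c) because $\Delta_-\to\infty$ as $\lambda\to0$. For $f_m=1$, condition (c) says that the maximum degree tends to infinity. Taking $f_m$ to be the number of qubits identifies the families whose entanglement stays extensive at all noise strengths.

\item \emph{The noise need not be uniform.} Extra dephasing is a local operation. If each qubit has its own parameter in $[\lambda_{\min},\lambda_{\max}]$, the lower bound therefore holds with $\lambda_{\min}$ and the upper bound with $\lambda_{\max}$.
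\end{enumerate}

\section{Comparing different graph states}\label{sec:compare}

\subsection{Three graphs with the same entropies}

Let $n_A=n_B=m$ be even. Consider the identity matrix, the matrix with ones everywhere off the diagonal, and the triangular matrix of Sec.~\ref{sec:example}. All three are invertible, the second being its own inverse. They therefore have the same entropies $H(\rho_A)=H(\rho_B)=m$ and $H(\rho_{AB})=2mh$. Their common coherent information $m(1-2h)$ is negative once the dephasing probability exceeds about $11\%$.

For $P>1/\sqrt2$, all three have distillable entanglement proportional to $m$. For $P\le1/\sqrt2$ they behave very differently:
\begin{enumerate}
\item The identity matrix is $1$-sparse, and the state is separable.
\item The off-diagonal matrix has $R_1\le1$. Its entanglement cost is at most one Bell pair, although every vertex has degree $m-1$.
\item The triangular matrix has $E_D\ge(c/2)\lfloor m/D\rfloor$, which is linear in $m$ at every non-maximal noise.
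\end{enumerate}
Thus no bound that uses only the three entropies and the rank can estimate the entanglement to within a constant factor.

\subsection{The largest distillable entanglement}

We now ask which graph of a given size is best. Let $r=\rank G$, and define $\chi_A=H(\rho_A)-n_Ah$ and $\chi_B=H(\rho_B)-n_Bh$. The quantity $\chi_B$ is the mutual information between $x$ and $Y$, so $\chi_B\le\min(n_A,cn_B)$. Consequently every graph satisfies
\begin{equation}\label{eq:ceiling}
\sI_B=\chi_B-n_Ah\le c\,\chi_B\le c^2n_B,\qquad\text{and likewise}\qquad\sI_A\le c^2n_A .
\end{equation}

One does better by measuring a local syndrome before hashing, as in Ref.~\cite{dss}. Alice measures the stabilizers $X^u$ with $uG=0$ and announces the outcome $s$. This outcome is her error string modulo the column space of $G$, so $H(\rho_A)=r+H(s)$. The measurement commutes with $\rho_G$ and lowers the average total entropy by $H(s)$. It leaves Bob's reduced state unchanged, because Alice's errors act only on her side and are independent of Bob's. Hashing then gives the rate $\sI_B+H(s)$, that is,
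\begin{equation}\label{eq:twosided}
E_D(G)\ge\chi_A+\chi_B-r .
\end{equation}
By symmetry, this rate is at least as large as both $\sI_A$ and $\sI_B$.

Let $m=\min(n_A,n_B)$ and $\sigma=\sqrt{P(1-P)}\,\log_2[P/(1-P)]$. Appendix~\ref{app:code} provides a code of length $m$ and dimension $r=\lfloor cm\rfloor$ whose uniformly random codeword $w$ satisfies
\begin{equation}\label{eq:code}
H(w+e)-mh\ge r-1-\tfrac12\sigma\sqrt m .
\end{equation}
If $M$ is an $r\times m$ generator matrix of this code, then $G=M^TM$ has rank $r$, and its row and column spaces both equal the code. Leaving any remaining qubits isolated, $\chi_A$ and $\chi_B$ both equal the left side of \eqref{eq:code}.

Conversely, completely dephasing the $m$ qubits of the smaller party turns any $\rho_G$ into a separable state. The relative entropy to this state is $m$ times that of $\omega$ to $\Id/2$, namely $cm$. This is the familiar capacity bound for the dephasing channel~\cite{plob}. We conclude that
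\begin{equation}
cm-\sigma\sqrt m-3\;\le\;\max_GE_D(G)\;\le\;cm .
\end{equation}
For $n_A=n_B$, the optimum asymptotically exceeds the ceiling \eqref{eq:ceiling} on the coherent information by the factor $1/c$, which diverges at strong noise. At $P=0.9$, for instance, the two are about $0.53m$ and $0.28m$.

\subsection{The larger subsystem can have lower coherent information}

It was conjectured in Ref.~\cite{sajjad} that the party with more qubits always has the larger coherent information. This fails for every $P\in(1/2,1)$. Take $t-2$ stars with two leaves each, with Alice holding the leaves, and one star with $t$ leaves held by Bob. Then $n_A=2t-3$ and $n_B=2t-2$.

The center of a star has entropy $1$, and $t$ leaves have entropy at most $1+th$. A pair of leaves has entropy $1+h'$, where $h'=H_2(2P(1-P))>h$. Therefore
\begin{equation}
\sI_A-\sI_B=H(\rho_A)-H(\rho_B)\ge(t-2)h'-th ,
\end{equation}
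which is positive for large $t$ even though $n_A<n_B$.

\section{Conclusion}\label{sec:conclusion}

We have extended the rank formula for the entanglement of a graph state to preparation and dephasing noise. The noise erases the contribution of a sparse part of the graph, and the entanglement that survives is governed by the rank that no sparse change can remove. This gives a necessary and sufficient condition for robustness, and an efficient procedure for choosing which qubits to keep for distillation.

Several questions remain. We have not optimized $\kappa$, and it is small. A star shows that the prefactor in \eqref{eq:poly} cannot exceed $c$, which is of order $\lambda^2$, and we do not know whether this order is attainable. For $P<0.65$ the two sparsities in \eqref{eq:main} may differ. Since each is optimal, an estimate within a constant factor at one such noise strength would need a finer notion of sparsity than the maximum degree. Finally, our lower bounds use the fact that the noise commutes with the $\CZ$ gates, so they do not cover depolarizing noise applied after the gates.

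\appendix

\section{Separability of sparse graphs}\label{app:sep}

Here we prove \eqref{eq:sep}. We absorb the factors of \eqref{eq:state} one at a time, in the spirit of the pinning method of Bakshi et al.~\cite{blmt}. The case $\Delta=0$ is trivial. For $\Delta\ge1$, let $\alpha$ attain the maximum in \eqref{eq:lambdaDelta} and put $\beta=(1-\alpha)/(1+\alpha)>0$. Since $\alpha\ge\sqrt2-1$ implies $\beta\le\alpha$, we have
\begin{equation}\label{eq:ab}
\alpha+\beta+\alpha\beta=1,\qquad\lambda\le\beta\alpha^{\Delta-1}\le\alpha^\Delta .
\end{equation}

Let $V$ be the vertex set, and for $U\subseteq V$ write $S_U=\prod_{v\in U}S_v$. This is a tensor product of a Hermitian Pauli operator on each side. Call $U$ and $U'$ \emph{compatible} if the number of adjacent pairs $(u,u')\in U\times U'$ is even. Alice's parts of $S_u$ and $S_{u'}$ anticommute exactly when $u$ and $u'$ are adjacent, and the same holds for Bob's. Hence for compatible sets, $S_U$ and $S_{U'}$ commute on each side separately. It follows that if $U_1,\dots,U_j$ are pairwise compatible and $s_i\in[-1,1]$, then $\prod_i(\Id+s_iS_{U_i})$ is positive and diagonal in a product basis, and so is separable.

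We claim that the operator
\begin{equation}\label{eq:form}
\prod_{i=1}^j(\Id+s_iS_{U_i})\;(\Id+sS_U)\prod_{w\in W}(\Id+\lambda S_w)
\end{equation}
is separable whenever the following conditions hold:
\begin{enumerate}
\item $U_1,\dots,U_j,U$ are pairwise compatible subsets of $V\setminus W$.
\item Each $U_i$ is compatible with $\{w\}$ for all $w\in W$, and $|s_i|\le1$.
\item $|s|\le\alpha^d$, where $d$ is the number of $w\in W$ for which $\{w\}$ is incompatible with $U$.
\end{enumerate}
The choice $W=V$, $j=0$, $U=\emptyset$, $s=0$ then gives \eqref{eq:sep}. We use induction on $|W|$, the case $W=\emptyset$ having been shown above.

If $d=0$, rename $(U,s)$ as $(U_{j+1},s_{j+1})$. Remove any vertex $v$ from $W$ and take $(\{v\},\lambda)$ as the new $(U,s)$. The conditions still hold, because $v$ has at most $\Delta$ neighbors and $\lambda\le\alpha^\Delta$.

If $d\ge1$, choose $v\in W$ with $\{v\}$ incompatible with $U$. By \eqref{eq:ab},
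\begin{equation}\label{eq:pin}
(\Id+sS_U)(\Id+\lambda S_v)
=\alpha\Big(\Id+\frac s\alpha S_U\Big)+\beta\Big(\Id+\frac\lambda\beta S_v\Big)
+\alpha\beta\Big(\Id+\frac{s\lambda}{\alpha\beta}S_{U\cup\{v\}}\Big).
\end{equation}
The vertex $v$ has a neighbor in $U$, and hence at most $\Delta-1$ neighbors in $W$. The numbers of vertices of $W\setminus\{v\}$ incompatible with $U$, $\{v\}$ and $U\cup\{v\}$ are therefore at most $d-1$, $\Delta-1$ and $d+\Delta-2$, respectively. The three coefficients inside the brackets in \eqref{eq:pin} have magnitude at most $\alpha^{d-1}$, $\alpha^{\Delta-1}$ and $\alpha^{d+\Delta-2}$. All three sets are compatible with every $U_i$. Thus \eqref{eq:form} is a convex combination of three operators that satisfy the conditions with $W\setminus\{v\}$ in place of $W$. This completes the induction.

\section{Entangled trees above the threshold}\label{app:tree}

We show that for $\lambda>\lambda_\Delta$ some tree of maximum degree at most $\Delta$ is entangled when the parties hold its two color classes. The polynomial below is due to Kay~\cite{kaytree}, and its recursion was analyzed in Ref.~\cite{kiani}. We include the argument for completeness.

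For $\Delta=1$, a single edge suffices by Sec.~\ref{sec:star}. For $\Delta\ge2$, the function in \eqref{eq:lambdaDelta} is maximized over all of $[0,1]$ where $(\Delta-1)(1-\alpha^2)=2\alpha$. This point satisfies $\alpha\ge\sqrt2-1$, so $\lambda_\Delta$ is also the maximum over $[0,1]$.

Transposing Alice's qubits multiplies $S_U$ by $-1$ for each Pauli $Y$ on her side. The resulting sign is $(-1)^{N(U)}$, where $N(U)$ is the number of edges inside $U$. The vector on which all $S_v$ equal $-1$ is then an eigenvector of the partial transpose, with eigenvalue $2^{-n}\Xi$, where
\begin{equation}
\Xi=\sum_{U\subseteq V}(-\lambda)^{|U|}(-1)^{N(U)} .
\end{equation}
Consider the rooted tree of depth $t$ in which each internal vertex has $\Delta-1$ children. Split its sum as $\Xi_t^0+\Xi_t^1$ according to whether the root is absent from $U$ or present. Then
\begin{equation}
\Xi^0_{t+1}=(\Xi^0_t+\Xi^1_t)^{\Delta-1},\qquad
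\Xi^1_{t+1}=-\lambda(\Xi^0_t-\Xi^1_t)^{\Delta-1}.
\end{equation}
The ratio $\gamma_t=-\Xi_t^1/\Xi_t^0$ starts at $\gamma_0=\lambda$. As long as it is below $1$, it increases according to
\begin{equation}
\gamma_{t+1}=\lambda\Big(\frac{1+\gamma_t}{1-\gamma_t}\Big)^{\Delta-1}.
\end{equation}
If it stayed below $1$, it would converge to a fixed point $\gamma<1$. Setting $\alpha=(1-\gamma)/(1+\gamma)$ would then give $\lambda\le\lambda_\Delta$, a contradiction. Hence there is a first $t$ with $\gamma_t\ge1$, and for this $t$ we have $\Xi_t^0>0$. Attaching one more vertex to the root gives a tree of maximum degree at most $\Delta$ with
\begin{equation}
\Xi=\Xi^0_t\,[(1-\gamma_t)-\lambda(1+\gamma_t)]<0 .
\end{equation}
Its partial transpose is not positive, so it is entangled.

\section{A code satisfying Eq.~\eqref{eq:code}}\label{app:code}

This is the standard random-coding argument. Let $M$ be a uniformly random $r\times m$ binary matrix with $r=\lfloor cm\rfloor$, let $x\in\{0,1\}^r$ be uniform, and put $Y=xM+e$. If $p$ is the distribution of $e$, the posterior probability of the true $x$ is $p(e)/\sum_zp(e+zM)$. For $z\ne0$ the vector $zM$ is uniform, so Jensen's inequality gives
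\begin{equation}
\mathbb E_M\,H(x|Y)\le\mathbb E_e\log_2\Big(1+\frac{2^{r-m}}{p(e)}\Big)\le1+\mathbb E_e\max(\xi,0),
\end{equation}
where $\xi=-\log_2p(e)-mh$. This variable has mean zero and variance $m\sigma^2$, so the last expectation is at most $\sigma\sqrt m/2$.

Since $H(Y)-mh=r-H(x|Y)$, the row space of some $M$ satisfies \eqref{eq:code}. If its dimension is less than $r$, enlarge it to dimension $r$. This adds an independent random vector to $w+e$, which cannot lower the entropy.

\end{document}
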